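\documentclass[11pt]{article}
\usepackage[letterpaper,hmargin=1in,vmargin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\def\EE{{\mathbb E}}
\def\P{{\sf P}}
\def\Q{{\sf Q}}
\def\1{{\sf 1}}
\newcommand{\iphi}{\check\Phi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Intersection conductance and Hellinger distance,\\
  a short proof of Montenegro's mixing theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We give a short, self-contained proof of Montenegro's bounds on the mixing time of a general finite Markov chain by its intersection threshold conductance.
The root profile of a set is a squared Hellinger distance, and so the main estimate is one application of Cauchy--Schwarz.
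The constants in all three bounds are halved.

\vspace{1ex}
\noindent {\bf Keywords}: Mixing time, intersection conductance, Hellinger distance, evolving sets, canonical paths.
\end{abstract}

\section{Introduction}

The conductance bounds of Jerrum and Sinclair \cite{JS} and Lawler and Sokal \cite{LS} say that a lazy reversible walk without bottlenecks mixes quickly.
Without laziness this fails, since a walk may cross every cut easily and still be nearly periodic.
Montenegro \cite{Mon} found a form of conductance which needs neither laziness nor reversibility, and which also takes vertex congestion into account.
The purpose of this paper is to give a simpler proof of his main theorem.

Throughout, $\P$ is an irreducible aperiodic (that is, ergodic) Markov kernel on a finite set $V$ with $|V|\geq 2$.
Its stationary distribution is $\pi$, and $\pi_0=\min_v\pi(v)$.
The density $k_n^x(y)=\P^n(x,y)/\pi(y)$ evolves by $k_{n+1}^x=\P^*k_n^x$, where $\P^*(x,y)=\pi(y)\P(y,x)/\pi(x)$ is the time-reversal.
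Writing $\|\cdot\|$ for the norm of $L^2(\pi)$, the mixing time is
$\tau(\epsilon)=\max_x\min\{n:\,\|k_n^x-1\|\leq\epsilon\}$.
The ergodic flow from a set $A$ into a vertex $v$ is $\Q(A,v)=\sum_{x\in A}\pi(x)\P(x,v)$.
We call $A$ {\em proper} if $\emptyset\neq A\neq V$.

Montenegro's quantity measures the overlap of the flows from $A$ and from $A^c$, with each vertex counted only up to a fraction $t$ of its mass.

\begin{definition}
For $t>0$ let $\Q_t(A,v)=\min\{\Q(A,v),\,t\pi(v)\}$.
A proper set $A$ has {\em intersection threshold conductance}
\[
\iphi_t(A)=\frac{\sum_{v\in V}\min\{\Q_t(A,v),\,\Q_t(A^c,v)\}}{2\pi(A)\pi(A^c)}\,.
\]
For $r\geq\pi_0$ the {\em profile} $\iphi_t(r)$ is the minimum of $\iphi_t(A)$ over $0<\pi(A)\leq\min\{r,1/2\}$, and $\iphi_t=\iphi_t(1/2)$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $t>0$ and $0<\epsilon\leq 1/\sqrt{\pi_0}$. Every finite ergodic Markov chain satisfies
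\[
\tau(\epsilon)
\leq\left\lceil\frac{4t+2\iphi_t}{\iphi_t^2}\,\log\frac{1}{\epsilon\sqrt{\pi_0}}\right\rceil
\leq\left\lceil\frac{6\max\{t,\iphi_t\}}{\iphi_t^2}\,\log\frac{1}{\epsilon\sqrt{\pi_0}}\right\rceil
\]
and
\[
\tau(\epsilon)\leq
\begin{cases}
\displaystyle\left\lceil\int_{4\pi_0}^{4/\epsilon^2}\frac{6\max\{t,\iphi_t(r)\}}{r\,\iphi_t(r)^2}\,dr\right\rceil
 & \text{always,}\\[4ex]
\displaystyle\left\lceil\int_{\pi_0}^{1/\epsilon^2}\frac{3\max\{t,\iphi_t(r)\}}{r\,\iphi_t(r)^2}\,dr\right\rceil
 & \text{if } z\mapsto\dfrac{z\,\iphi_t\bigl(\frac{1}{1+z^2}\bigr)^2}{\max\bigl\{t,\iphi_t\bigl(\frac{1}{1+z^2}\bigr)\bigr\}}\text{ is convex.}
\end{cases}
\]
\end{theorem}

Here $1/0=\infty$, and for larger $\epsilon$ trivially $\tau(\epsilon)=0$.
Theorem 1.5 of \cite{Mon} has the constants $12,12,6$ in place of $6,6,3$, and is printed without rounding.
If $B$ is any of its three bounds then Theorem \ref{thm:main} gives $\tau(\epsilon)\leq\lceil B/2\rceil$, which is at most $B$ as soon as $B\geq1$.
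This includes every $\epsilon\leq1$, because $\iphi_t(r)\leq1$ and $\pi_0\leq1/2$ then force $B\geq6\log2$.
When $B<1$ the rounding cannot be omitted (Example \ref{ex:rounding}).

The proof in \cite{Mon} starts from a theorem of Morris and Peres \cite{MP}, as sharpened by Montenegro and Tetali \cite{MT}, which bounds mixing time by the root profile $\psi$ of the evolving set process.
The work lies in bounding $\psi(A)$ below by $\iphi_t(A)$.
For this one chooses between $A$ and $A^c$, splits an integral and applies Jensen's Inequality to each piece, and maximizes the resulting expression over $\pi(A)$.
There are then two cases according to where the maximum falls, followed by Taylor estimates.
Splitting and Jensen's Inequality are also the route to the related bounds of \cite{MP,MonD} and of Chan, Kwok and Lau \cite{CKL}.

We keep the root profile, but none of these steps.
The sets $A$ and $A^c$ determine two probability densities $p$ and $q$ on $[0,1]$, and
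\[
2\psi(A)=\int_0^1(\sqrt p-\sqrt q)^2
\qquad\text{while}\qquad
2\iphi_t(A)\leq\int_T|p-q|
\]
for a set $T$ of length at most $2t$.
The two integrals are compared by Cauchy--Schwarz, just as in the textbook proof of Le Cam's inequality between Hellinger and total variation distance \cite[Lemma 2.3]{Tsy}.
The threshold enters only as the length of $T$.
We are not aware of an earlier use of this reading of $\psi$, although Morris \cite[Lemma 2]{Mor} applies Cauchy--Schwarz to a root profile in another way, through two independent steps of the process.

Section \ref{sec:evolving} proves what we need about evolving sets, so that no outside result is quoted in the proof.
Section \ref{sec:threshold} contains the new estimate and completes the proof of Theorem \ref{thm:main}.
The remaining sections are supplementary.
Section \ref{sec:paths} recovers the canonical path bounds of \cite[Theorem 1.8]{Mon} from the same inequality, and Section \ref{sec:examples} shows that the coefficient $4$ in Theorem \ref{thm:main} is optimal.

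\section{Evolving Sets}\label{sec:evolving}

For $A\subset V$ let $h_A=\P^*\1_A$, so that $h_A(v)=\Q(A,v)/\pi(v)$ and $h_{A^c}=1-h_A$.
The level sets $A_u=\{v:\,h_A(v)>u\}$ satisfy
\begin{equation}\label{eqn:layers}
\int_0^1\1_{A_u}\,du=\P^*\1_A
\qquad\text{and hence}\qquad
\int_0^1\pi(A_u)\,du=\pi(A)\,.
\end{equation}

\begin{definition}
To a proper set $A$ associate the functions
\[
p(u)=\frac{\pi(A_u)}{\pi(A)}\qquad\text{and}\qquad q(u)=\frac{1-\pi(A_u)}{1-\pi(A)}\,,
\]
which by \eqref{eqn:layers} are probability densities on $[0,1]$. The {\em root profile} of $A$ is
\[
\psi(A)=1-\int_0^1\sqrt{pq}=\frac12\int_0^1(\sqrt p-\sqrt q)^2\,.
\]
\end{definition}

This is the same $\psi(A)$ as in \cite{Mon}.
The following lemma is due to Morris and Peres \cite{MP} and, in this form, to Montenegro and Tetali \cite{MT}.
The proof condenses theirs (see also \cite{MonD}), and the random sets in it are the dual process of Diaconis and Fill \cite{DF}.

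\begin{lemma}\label{lem:mixing}
Suppose $\lambda:[\pi_0,\infty)\to[0,\infty)$ is non-increasing and $\psi(A)\geq\lambda(\pi(A))$ for all proper $A$.
Let $\theta=1/2$; if $g(z)=z\,\lambda\bigl(\frac{1}{1+z^2}\bigr)$ is convex then $\theta=1$ is also allowed.
For $0<\epsilon\leq1/\sqrt{\pi_0}$,
\[
\tau(\epsilon)\leq\lceil M\rceil
\qquad\text{where}\qquad
M=\frac{1}{2\theta}\int_{\pi_0/\theta^2}^{1/(\theta\epsilon)^2}\frac{dr}{r\lambda(r)}\,.
\]
\end{lemma}

\begin{proof}
For $A\neq\emptyset$ put $e_A=\1_A/\pi(A)$ and $z(A)=\|e_A-1\|=\sqrt{\pi(A^c)/\pi(A)}$, so that $\pi(A)=1/(1+z(A)^2)$.
Let $S_0=\{x\}$.
Given $S_n=A$, draw $u$ with density $p$ and let $S_{n+1}=A_u$; the set $V$ is absorbing.
Conditionally on $S_n=A\neq V$,
\[
\EE\,e_{S_{n+1}}=\int_0^1\frac{\1_{A_u}}{\pi(A)}\,du=\P^*e_A
\qquad\text{and}\qquad
\EE\,z(S_{n+1})=z(A)\int_0^1\sqrt{pq}\leq z(A)-g(z(A))\,,
\]
and both conclusions are trivial for $A=V$.
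The first gives $k_n^x=\EE\,e_{S_n}$, so $\|k_n^x-1\|\leq m_n:=\EE\,z(S_n)$ by the triangle inequality.
The second gives
\[
m_n-m_{n+1}\geq\EE\,g(z(S_n))\geq g(\theta m_n)\,.
\]
For $\theta=1$ the last step is convexity.
For $\theta=1/2$, monotonicity of $\lambda$ shows that $g(z)\geq(z-c)\,\lambda\bigl(\frac1{1+c^2}\bigr)$, and we take expectations with $c=m_n/2$.

We may assume $M<\infty$, which makes the denominators below positive for $z>\epsilon$.
Note that $g$ is non-decreasing, $g(y)\geq y\lambda(y^{-2})$, and $m_0\leq1/\sqrt{\pi_0}$.
If $m_n>\epsilon$ then substituting $r=(\theta z)^{-2}$ yields
\[
M=\int_\epsilon^{1/\sqrt{\pi_0}}\frac{dz}{\theta z\,\lambda\bigl((\theta z)^{-2}\bigr)}
 >\int_{m_n}^{m_0}\frac{dz}{g(\theta z)}
 \geq\sum_{i=0}^{n-1}\frac{m_i-m_{i+1}}{g(\theta m_i)}\geq n\,.
\]
Hence $m_n\leq\epsilon$ when $n=\lceil M\rceil$.
\end{proof}

\section{Mixing bounds with Hellinger distance}\label{sec:threshold}

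We come to the main estimate.
The corresponding bound in \cite[Theorem 3.2]{Mon} has denominator $12\max\{t,\iphi_t(A)\}$.

\begin{theorem}\label{thm:root}
If $A$ is proper and $t>0$ then
\[
\psi(A)\geq\frac{\iphi_t(A)^2}{4t+2\iphi_t(A)}\,.
\]
\end{theorem}

\begin{proof}
Let $T\subset[0,1]$ be a set of length $|T|$.
Since $\pi(A)\,p+\pi(A^c)\,q=1$, the smaller of $\int_Tp$ and $\int_Tq$ is at most $|T|$.
Their sum is therefore at most $2|T|+|\int_T(p-q)|$.
By Cauchy--Schwarz and $(\sqrt p+\sqrt q)^2\leq2(p+q)$,
\begin{equation}\label{eqn:CS}
\left(\int_T|p-q|\right)^2
\leq\int_T(\sqrt p-\sqrt q)^2\,\int_T(\sqrt p+\sqrt q)^2
\leq4\psi(A)\left(2|T|+\left|\int_T(p-q)\right|\right).
\end{equation}

Take $s=\min\{t,1/2\}$, $T=[0,s]\cup[1-s,1]$ and $I=\int_T|p-q|$.
For each vertex $v$, the set of $u\in[0,s]$ with $v\in A_u\setminus A_{1-u}$ has length $\min\{h_A(v),\,1-h_A(v),\,t\}$.
Multiplying by $\pi(v)$ and summing gives the numerator of $\iphi_t(A)$, as observed in \cite{Mon}.
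Since $A_{1-u}\subset A_u$ for $u\leq s$, and $p(u)-q(u)=\frac{\pi(A_u)-\pi(A)}{\pi(A)\pi(A^c)}$,
\[
2\iphi_t(A)=\int_0^s\frac{\pi(A_u)-\pi(A_{1-u})}{\pi(A)\pi(A^c)}\,du
=\int_0^s(p-q)-\int_{1-s}^1(p-q)\leq I\,.
\]
By \eqref{eqn:CS} we have $\psi(A)\geq I^2/(16t+4I)$, and this is increasing in $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Because $\iphi_t(A)=\iphi_t(A^c)$, every proper set has $\iphi_t(A)\geq\iphi_t(\pi(A))\geq\iphi_t$.
Both sides of $\frac{y^2}{4t+2y}\geq\frac{y^2}{6\max\{t,y\}}$ are increasing in $y\geq0$.
So by Theorem \ref{thm:root}, Lemma \ref{lem:mixing} applies with either of
\[
\lambda(r)\equiv\frac{\iphi_t^2}{4t+2\iphi_t}
\qquad\text{and}\qquad
\lambda(r)=\frac{\iphi_t(r)^2}{6\max\{t,\iphi_t(r)\}}\,.
\]
For the constant function $g$ is linear, and $\theta=1$ gives the first bound.
For the other function, $\theta=1/2$ and $\theta=1$ give the two integrals.
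\end{proof}

\begin{remark}
With $T=[0,1]$, inequality \eqref{eqn:CS} reads $\psi(A)\geq\frac12\bigl(\frac12\int_0^1|p-q|\bigr)^2$.
The total variation distance $\frac12\int_0^1|p-q|$ is the {\em modified conductance} of \cite{MonD}, which for a lazy walk is the ordinary conductance.
The known bounds on $\psi$ by these two quantities are thus instances of Le Cam's inequality.
\end{remark}

\section{Canonical path bounds}\label{sec:paths}

Montenegro's principal application is to canonical paths.
The definitions and the counting argument in this section are his; only the passage from conductance to $\psi$ differs.
Write $\alpha=\min_v\P(v,v)$ and $\Q_t(A,B)=\sum_{v\in B}\Q_t(A,v)$.
Ordinary paths are handled through the {\em threshold conductance}
\[
\hat\Phi_t(A)=\frac{\min\{\Q_t(A,A^c),\,\Q_t(A^c,A)\}}{\pi(A)\pi(A^c)}\,.
\]
The second half of \cite[Theorem 3.2]{Mon} also follows from \eqref{eqn:CS}, with a different $T$.

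\begin{lemma}\label{lem:holding}
If $A$ is proper and $t>0$ then $\displaystyle\psi(A)\geq\frac{\min\{\alpha,t\}}{4t^2}\,\hat\Phi_t(A)^2$.
\end{lemma}

\begin{proof}
Let $s=\min\{\alpha,t\}$, which we may assume positive.
If $u<s$ then $A_{1-u}\subset A\subset A_u$.
So $p\geq q$ on $[0,s)$ and $p\leq q$ on $(1-s,1]$, with
\[
\int_0^s(p-q)=\frac{\Q_s(A,A^c)}{\pi(A)\pi(A^c)}
\qquad\text{and}\qquad
\int_{1-s}^1(q-p)=\frac{\Q_s(A^c,A)}{\pi(A)\pi(A^c)}\,.
\]
As $\Q_s\geq\frac st\,\Q_t$, both integrals are at least $b=\frac st\,\hat\Phi_t(A)$.
Shorten the two intervals until both integrals equal $b$, and let $T$ be their union; on any overlap $p=q$.
Then $\int_T|p-q|=2b$, $\int_T(p-q)=0$ and $|T|\leq2s$, so \eqref{eqn:CS} gives $\psi(A)\geq b^2/(4s)$.
\end{proof}

\begin{definition}
Write $u\to v$ or $v\leftarrow u$ if $\P(u,v)>0$.
An {\em ordinary path} has the form $x_0\to x_1\to\cdots\to x_n$, and an {\em alternating path} has the form
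\[
x_0\to x_1\leftarrow x_2\to\cdots\to x_{2n-1}\leftarrow x_{2n}\,.
\]
Fix a path $\gamma_{xy}$ from $x$ to $y$ for all $x\neq y$.
Let $W(B,v)$ be the sum of $\pi(x)\pi(y)$ over those unordered pairs $\{x,y\}$ for which $\gamma_{xy}$ or $\gamma_{yx}$ contains an arrow from $B$ to $v$.
The {\em vertex} and {\em edge congestions} are
\[
\rho_v=\max_{w\in V}\frac{W(V,w)}{\pi(w)}
\qquad\text{and}\qquad
\rho_e=\max_{u\to w}\frac{W(\{u\},w)}{\pi(u)\P(u,w)}\,.
\]
\end{definition}

\begin{theorem}\label{thm:paths}
Let $0<\epsilon\leq1/\sqrt{\pi_0}$. If all the paths are alternating then
\[
\tau(\epsilon)\leq\left\lceil4\rho_e(4\rho_v+1)\,\log\frac1{\epsilon\sqrt{\pi_0}}\right\rceil,
\]
and if all are ordinary then
\[
\tau(\epsilon)\leq\left\lceil4\rho_v\max\left\{\frac{\rho_v}{\alpha},\,\rho_e\right\}\log\frac1{\epsilon\sqrt{\pi_0}}\right\rceil.
\]
\end{theorem}

The first coefficient is at most half of the $48\rho_e\max\{\rho_v,1/2\}$ of \cite[Theorem 1.8]{Mon}, and the second is unchanged.

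\begin{proof}
Put $t=\rho_v/\rho_e$.
Both $\Q(B,v)$ and $t\pi(v)$ are at least $W(B,v)/\rho_e$, and hence so is $\Q_t(B,v)$.
Let $A$ be proper.
The pairs with $x\in A$ and $y\in A^c$ have total weight $\pi(A)\pi(A^c)$.

If $\gamma_{xy}$ is alternating then $x_{2i}\in A$ and $x_{2i+2}\in A^c$ for some $i$.
At $v=x_{2i+1}$ the pair is counted in both $W(A,v)$ and $W(A^c,v)$.
Thus $\sum_v\min\{W(A,v),W(A^c,v)\}\geq\pi(A)\pi(A^c)$, so $\iphi_t\geq1/(2\rho_e)$ and Theorem \ref{thm:main} applies.

If the paths are ordinary then $\gamma_{xy}$ has an arrow from $A$ to $A^c$, and $\gamma_{yx}$ has one from $A^c$ to $A$.
Thus $\hat\Phi_t(A)\geq1/\rho_e$.
Now use Lemma \ref{lem:holding}, and then Lemma \ref{lem:mixing} with constant $\lambda$.
\end{proof}

\section{Examples}\label{sec:examples}

We close with two walks which limit how far Theorem \ref{thm:main} can be improved.
The first concerns the rounding and the second the constant.

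\begin{example}\label{ex:rounding}
Let $|V|=100$ and $\P(x,y)=1/100$ for all $x,y$.
Then $\iphi_{1/2}(A)=1/(2\max\{\pi(A),\pi(A^c)\})\geq1/2$.
At $\epsilon=9.9<\sqrt{99}=\|k_0^x-1\|$ the mixing time is $1$.
The first bound without rounding, even with constant $12$, is at most $24\log(10/9.9)<1$.
\end{example}

\begin{example}\label{ex:sharp}
Fix $0<b<t\leq1/4$.
On $\{0,\ldots,N\}$ step up with probability $b$ and down with probability $t$ whenever these moves exist, and otherwise hold.
The walk is lazy and reversible, with $\pi(i)\propto(b/t)^i$.

Let $A$ be proper. Passing to the complement if necessary, assume $k=\min A\geq1$, so that $\pi(A)\leq t\pi(k)/(t-b)$.
At each of $v=k-1$ and $v=k$, both $\Q_t(A,v)$ and $\Q_t(A^c,v)$ are at least $t\pi(k)$.
Therefore $\iphi_t\geq t-b$.

On the differences $f(i+1)-f(i)$ the kernel acts as the $N\times N$ tridiagonal matrix with constant diagonals $t$, $1-b-t$, $b$.
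Its second eigenvalue is thus $\beta=1-b-t+2\sqrt{bt}\,\cos\frac{180^\circ}{N+1}$, and $\tau(\epsilon)\sim\log(1/\epsilon)/\log(1/\beta)$ as $\epsilon\to0$.
Suppose the first bound of Theorem \ref{thm:main} held for all chains with $Ct+C'\iphi_t$ in place of $4t+2\iphi_t$, where $C,C'\geq0$.
Letting $\epsilon\to0$ and then $N\to\infty$ would give
\[
Ct+C'(t-b)\geq\frac{(t-b)^2}{-\log\bigl(1-(\sqrt t-\sqrt b)^2\bigr)}\,.
\]
The right side tends to $4t$ as $b\to t$, and so $C\geq4$.
\end{example}

\end{document}
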